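\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Closed invariants from consistency]
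{Closed invariants of $K_{\PP^2}$ from the consistency of the canonical wall structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Garrel and Siebert proved that the punctured invariants in the canonical
slab function of a degeneration of $K_{\PP^2}$ are, up to sign, polynomial in
the contact order, with a closed Gromov--Witten invariant as constant term. We
give a short proof. By following one theta function through a projective model,
we show that the slab function is $1+x+y+z+g(t)$, as they expected. No moduli
space of punctured maps has to be split or localized. Their period formula and
their tree formula become unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The intrinsic mirror of a maximal degeneration is glued from wall functions that
count punctured curves in the central fiber \cite{CanScat}. Classical mirror
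symmetry counts ordinary curves in the general fiber. Van Garrel and Siebert
\cite{vGS} recently linked the two counts for $K_{\PP^2}$. They recover each
closed genus zero invariant $N_d$ from finitely many coefficients of one slab
function $f$. Their proof classifies the contributing tropical types, applies
logarithmic gluing formulas, and localizes over singular Artin stacks. It leaves
$f$ itself undetermined. In this paper we determine $f$ first, which turns out to
be much easier, and deduce their theorem from it.

The function $f$ is a power series in $x,y,z$, and $t=xyz$. Its definition is
recalled in \S\ref{SS: wall invariants}. For $d,k>0$ let
\[
  W_{d,k}=\frac1k\big([t^dx^k]+[t^dy^k]+[t^dz^k]\big)\log f .
\]
The following is the main theorem of \cite{vGS}, with the exact degree.

\begin{maintheorem}
\label{Thm: A}
Let $d>0$. There is a polynomial $Q_d\in\QQ[s]$ of degree $2d-2$ such that
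\[
  Q_d(k)=(-1)^kW_{d,k}\quad(k>0),\qquad Q_d(0)=dN_d .
\]
Consequently,
\[
  N_d=-\frac1d\sum_{k=1}^{2d-1}\binom{2d-1}{k}W_{d,k}.
\]
\end{maintheorem}

The new ingredient is the next statement, which is an assumption in
\cite[\S6]{vGS}.

\begin{maintheorem}
\label{Thm: B}
The canonical slab function is
\[
  f=1+x+y+z+g(t),
\]
where $g\in t\,\QQ[[t]]$ is the unique series for which $\log f$ contains no
pure power of $t$.
\end{maintheorem}

To prove it, we embed the relevant part of the degeneration in a sixfold toric
blow-up of $\PP^2\times\PP^1\times\PP^1$. All walls of this model lie in one
hyperplane. A theta function that is a monomial above the hyperplane is a
monomial times the wall function below it. Consistency then forces the wall
functions on the new slabs to be $f/x$, $f/y$ or $f/z$. One intersection
inequality on these slabs removes all monomials except $t^n,t^nx,t^ny,t^nz$. The
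last three have the stated coefficients because a wall never has contact order
zero.

Given Theorem~\ref{Thm: B}, polynomiality follows from the multinomial theorem.
The constant term is identified by torus localization on the smooth stack of
stable maps to $\PP^2$. From punctured Gromov--Witten theory we use only the
degree--contact relation \eqref{Eqn: degree contact} and the general consistency
theorem of Gross and Siebert, stated as Theorem~\ref{Thm: consistency}. Unlike the
method of \cite{vGS}, ours depends on the global toric geometry of the example.
\medskip

Several ideas come from earlier work. The function $1+x+y+z+g(t)$ is the
normalized slab function of \cite{invitation,ICM}. There the relation between
neighboring slab functions and the normalization are imposed as axioms, while
here they are derived from the enumerative definition. Arg\"uz and Gross
\cite{AG} use functional equations around the singular locus to compute canonical
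wall functions for blow-ups of toric varieties in disjoint hypersurfaces of the
boundary. Our theta function is an algebraic version of the disk counts on the
two sides of a wall in \cite{Auroux,CLL}. The symplectic counterpart of
Theorem~\ref{Thm: B} is due to Lau \cite{Lau} and rests on the open mirror theorem
of \cite{CCLT}. The coefficient extraction in \S\ref{SS: coefficients} is that of
\cite[\S6]{vGS}, where it is used in the opposite direction.
Proposition~\ref{Prop: closed} is the classical local mirror formula
\cite{Givental,LLY,CKYZ}. We prove it here so that no mirror theorem is assumed,
but claim no novelty for that proof. It uses Givental's recursion, a condition at
$\hbar=0$ of the kind used by Brown \cite{Brown}, and a regularity property of
hypergeometric series as in Zagier--Zinger \cite{ZZ}.

The paper is organized as follows. Section~\ref{Sec: models} describes the
degeneration, its projective model and the wall invariants.
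Theorem~\ref{Thm: B} is proved in \S\ref{Sec: slab} and Theorem~\ref{Thm: A} in
\S\ref{Sec: polynomiality}. In \S\ref{Sec: periods} we deduce the period and tree
formulas of \cite{vGS} without their assumptions.

\begin{conventions}
We write $(x_0,x_1,x_2,x_3)=(1,x,y,z)$ and
\[
  \be_0=0,\qquad \be_1=(1,0),\qquad \be_2=(0,1),\qquad \be_3=(-1,-1).
\]
For $a\in\ZZ^3$ put $x^a=x_1^{a_1}x_2^{a_2}x_3^{a_3}$ and $|a|=a_1+a_2+a_3$. A
strict transform keeps the name of the original divisor. The ray generator of a
divisor $E$ is $\check E$, and $\langle E,E',\ldots\rangle$ is the cone spanned by
$\check E,\check E',\ldots$.
\end{conventions}

\section{The degeneration and a projective model}
\label{Sec: models}

\subsection{The degeneration}

Consider the hypersurface
\[
  r\,w_1w_2w_3\,s_0s_1=(s_0+s_1)\,\tau
  \qquad\text{in}\quad
  \operatorname{Tot}\big(\mathcal O_{\PP^1\times\PP^2}(-1,-3)\big)\times\mathbb A^1_\tau ,
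\]
where $r$ is the fiber coordinate and $s_i,w_i$ are homogeneous coordinates. This
is the degeneration of an open subset of $K_{\PP^2}$ from
\cite[Expl.\,5.1]{invitation}. Its central fiber has six components
$P,D_i,P_+,P_-$, on which $r,w_i,s_1,s_0$ vanish, respectively. The fourfold $X$
of \cite[\S2.2]{vGS} is the small resolution obtained by blowing up the $D_i$ in
the order $1\prec3\prec2$. Its boundary is the central fiber. The function
$\sigma=1+s_1/s_0$ is a morphism $X\to\PP^1$ with fibers $P_+$ over $1$ and $P_-$
over $\infty$.

The open set $X^\circ=X\setminus(P_+\cup P_-)$ is the locus $\sigma\neq1$ in a
toric fourfold. The rays of this fourfold in $\ZZ^2\oplus\ZZ\oplus\ZZ$ are
\[
  \check P=(0,1,0),\qquad \check D_i=(\be_i,1,0),\qquad
  \check V_j=(\be_j,0,1)\quad(0\le j\le3),
\]
the last two coordinates being the orders of $\tau$ and $\sigma$. Its maximal
cones are
\begin{equation}
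\label{Eqn: nine cones}
  \langle V_0,P,D_i,D_j\rangle,\qquad
  \langle V_0,D_i,D_j,V_j\rangle,\qquad
  \langle V_0,D_i,V_i,V_j\rangle\qquad(i\prec j).
\end{equation}
Indeed, where the third coordinate $w_k$ is $1$, the equation reads
$r'w_iw_j=\sigma\tau$ with $r'=r(\sigma-1)$. Blowing up $(w_i,\tau)$ and then
$(w_j,\tau/w_i)$ cuts the cone of this chart into these three cones. They
correspond to the nine vertices in \cite[Fig.\,2.1]{vGS}.

\subsection{The projective model}

In $\PP^2\times\PP^1_\tau$ let $L_i=\{w_i=0\}$, $P=\{\tau=0\}$ and
$P_\infty=\{\tau=\infty\}$. Blow up $P\cap L_i$ in the order $1\prec3\prec2$, with
exceptional divisors $D_i$. The result is a toric threefold $T$. Its fan $\Sigma$
in $\ZZ^2\oplus\ZZ$ has the maximal cones
\begin{equation}
\label{Eqn: Sigma}
  \langle P,D_i,D_j\rangle,\qquad \langle D_i,D_j,L_j\rangle,\qquad
  \langle D_i,L_i,L_j\rangle,\qquad \langle P_\infty,L_i,L_j\rangle
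  \qquad(i\prec j).
\end{equation}
We call the cones of the first kind \emph{central} and those of the last kind
\emph{outer}.

In $T\times\PP^1_\sigma$ let $V_0=\{\sigma=0\}$. Blow up the three loci
$V_0\cap L_i$ \emph{in any order}, with exceptional divisors $V_i$. The result is
a smooth projective toric fourfold $Z$. Put $P_+=\sigma^{-1}(1)$,
$P_-=\sigma^{-1}(\infty)$ and $L=L_1+L_2+L_3$. As the boundary of $Z$ we take
\[
  D_Z=P+D_1+D_2+D_3+L+P_\infty+P_++P_- .
\]
Thus the toric fiber $\sigma=0$ is left out and the fiber $\sigma=1$ is put in.
If $H$ is the pull-back of the hyperplane class of $\PP^2$, then
\begin{equation}
\label{Eqn: relations}
  H\sim L_i+D_i+V_i,\qquad P+\sum_{i=1}^3D_i\sim P_\infty,\qquad
  \sum_{j=0}^3V_j\sim P_+\sim P_- .
\end{equation}
The same relations hold on $X$ if we read $L_i$ as $0$ and $P_\infty$ as
$-P_+-P_-$.

For a maximal cone $\rho\in\Sigma$, let $Z_\rho\subset Z$ be the corresponding
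toric curve. Let $j(\rho)$ be the first index $i$, in the order of the second
series of blow-ups, with $\check L_i\in\rho$. Put $j(\rho)=0$ if $\rho$ is central.

\begin{lemma}
\label{Lem: model}
\begin{enumerate}
\item $D_Z$ is an anticanonical simple normal crossings divisor. All intersections
of its components are connected, and its cone complex is isomorphic to the fan of
$T\times\PP^1$.
\item $Z\setminus(L\cup P_\infty\cup P_+\cup P_-)\simeq X^\circ$, compatibly with
the boundaries, $\sigma$, $\tau$ and $H$.
\item $Z_\rho\cdot V_j$ is $1$ for $j=j(\rho)$ and $0$ otherwise.
\item $L\cdot C\ge0$ for every curve $C\subset Z$ on which $\sigma$ and $\tau$ are
constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The second series of blow-ups subdivides only the cones $\langle\rho,V_0\rangle$
and does not change $\Sigma$. Together with $\sum V_j\sim P_+$ this gives (1). In
the subdivision of $\langle\rho,V_0\rangle$, the maximal cone containing $\rho$ is
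$\langle\rho,V_{j(\rho)}\rangle$, which gives (3). The cones of the subdivision
that contain no $\check L_i$ are the faces of the cone obtained from
$\langle\rho,V_0\rangle$ by replacing each $L_i$ with $V_i$. Comparing
\eqref{Eqn: Sigma} with \eqref{Eqn: nine cones} gives (2).

For (4) we may assume that $C$ is irreducible and contained in $L$. The blow-ups
make $L$ disjoint from $P$ and $V_0$. By \eqref{Eqn: relations} we have
$L+P_\infty+P_-\sim3H+P+V_0$, so $L\cdot C=3H\cdot C\geq0$.
\end{proof}

\subsection{Wall invariants}
\label{SS: wall invariants}

We recall the definitions of \cite[\S3.2]{CanScat} for $X$ or $Z$. A \emph{wall
type} $\eta$ is a realizable balanced type of genus zero tropical map with one
leg, of contact order $u_\eta\ne0$. It varies in a two-dimensional cone, and its
leg sweeps out a three-dimensional cone $\fp_\eta$. Let $W_{\eta,\beta}$ be the
virtual degree of the moduli space of $\eta$-marked punctured maps of class
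$\beta$, divided by $|\Aut\eta|$. The canonical wall structure attaches to
$\fp_\eta$ the function
\[
  \exp\big(k_\eta W_{\eta,\beta}\,q^\beta\chi^{-u_\eta}\big),
\]
where $k_\eta$ is a lattice index that depends only on $\eta$. In \cite{vGS} the
class $\beta$ is also distributed over the vertices, and summing over the
distributions gives back $W_{\eta,\beta}$. We discard pairs $(\eta,\beta)$ with
empty moduli space. For the others, the degree--contact relation
\cite[Cor.\,2.30]{ACGS} says that for each boundary component $E$,
\begin{equation}
\label{Eqn: degree contact}
  \beta\cdot E=\text{the coefficient of $\check E$ in $u_\eta$}.
\end{equation}
In particular, $\beta\cdot E=0$ unless $\check E$ lies in the cone containing the
leg.

Now work on $X$, and let $m\in\ZZ^2\setminus\{0\}$ have integral length $|m|$.
Write $-m=b_i\be_i+b_j\be_j$ with $i\neq j$ and $b_i,b_j\ge0$, and put
$x^{[-m]}=x_i^{b_i}x_j^{b_j}$. Choose a point $p\in\langle P,D_i,D_j\rangle$ that is
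\emph{general}, meaning that it lies on no rational plane. The definition in
\cite[\S4.1]{vGS} is
\begin{equation}
\label{Eqn: f}
  W_{d,m}=\frac1{|m|}
  \sum_{\substack{p\in\fp_\eta,\ u_\eta=m\\ H\cdot\beta=d}}k_\eta W_{\eta,\beta},
  \qquad
  f=\exp\Big(\sum_{d\ge0,\ m\neq0}|m|\,W_{d,m}\,t^dx^{[-m]}\Big).
\end{equation}
Thus $W_{d,k}=\sum_{i=1}^3W_{d,-k\be_i}$. That these sums are finite and independent
of the choices will also follow from the next section.

\section{The slab function}
\label{Sec: slab}

\subsection{The support of the walls}

\begin{lemma}
\label{Lem: support}
Consider a punctured map to $X$ or $Z$ of class $\beta$ marked by a wall type
$\eta$, and put $a_j=\beta\cdot V_j$. Then $\tau$ is constant and $\sigma=0$ on its
image. The wall $\fp_\eta$ lies in $|\Sigma|$, and
\begin{equation}
\label{Eqn: u}
  a_0+a_1+a_2+a_3=0,\qquad -u_\eta=a_1\be_1+a_2\be_2+a_3\be_3\in\ZZ^2 .
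\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Eqn: degree contact}, of two disjoint boundary divisors at least one has
degree zero on $\beta$. Apply this to $P_+\sim P_-$ and, on $Z$, to
$P_\infty\sim P+\sum D_i$. By \eqref{Eqn: relations}, all these divisors have degree
zero, on $X$ as well. Hence $\sigma$ and $\tau$ are constant on the image and
$\sum a_j=0$. Moreover, $u_\eta=\sum_E(\beta\cdot E)\check E$ lies in $\ZZ^2$ and
equals
\[
  \sum_{i=1}^3\beta\cdot(L_i+D_i)\,\be_i=\sum_{i=1}^3(H\cdot\beta-a_i)\,\be_i
  =-\sum_{i=1}^3a_i\be_i .
\]
Since $u_\eta\ne0$, the image meets some $V_i$, so $\sigma=0$ on it. It therefore
misses $P_\pm$, and all cones of $\eta$ belong to $\Sigma$.
\end{proof}

For a general point $p$ of a maximal cone $\rho\in\Sigma$, let $f_{\rho,p}$ be the
product of the functions on the walls of $Z$ through $p$. It lies in the
completion at the ideal $\fm$ generated by the nonzero effective classes. We will
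use the substitution
\begin{equation}
\label{Eqn: substitution}
  q^\beta\chi^m\longmapsto x^a,\qquad a_i=\beta\cdot V_i\quad(i=1,2,3).
\end{equation}
It is injective on the group generated by the monomials of $\log f_{\rho,p}$.
Indeed, $a$ determines $m$ and $a_0$ by \eqref{Eqn: u}. Then
\eqref{Eqn: degree contact} determines the degree of $\beta$ on all remaining toric
divisors, hence $\beta$. So we may regard $f_{\rho,p}$ as a formal sum of Laurent
monomials $x^a$, where $x^a$ has tangent exponent $m=\sum a_i\be_i$.

Let $\{i,j,k\}=\{1,2,3\}$, and let $\rho$ be $\langle P,D_i,D_j\rangle$ or
$\langle P_\infty,L_i,L_j\rangle$. Then $\beta\cdot L_k=\beta\cdot D_k=0$ for the
monomials of $f_{\rho,p}$, so
\begin{equation}
\label{Eqn: degree}
  H\cdot\beta=a_k .
\end{equation}

\begin{lemma}
\label{Lem: comparison}
Let $\rho=\langle P,D_i,D_j\rangle$ and let $m\ne0$ satisfy
$-m\in\NN\be_i+\NN\be_j$. The coefficient of $t^dx^{[-m]}$ in $\log f_{\rho,p}$ is
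the number $|m|W_{d,m}$ defined on $X$ with the point $p$.
\end{lemma}

\begin{proof}
Consider a map to $Z$ marked by a wall type $\eta$ with $p\in\fp_\eta$. Its puncture
maps to $P$, which is disjoint from $L$, and $\beta\cdot L=0$ by
\eqref{Eqn: degree contact}. By Lemmas~\ref{Lem: support} and~\ref{Lem: model}(4),
$L$ has degree zero on each component of the image. Each component is thus
contained in $L$ or disjoint from it, and by connectedness the whole image misses
$L$. Since $\sigma=\tau=0$ on the image, it lies in $X^\circ$.

By Lemma~\ref{Lem: support}, the maps to $X$ lie in $X^\circ$ too. So the wall types
through $p$, their moduli spaces and their obstruction theories are the same for
$X$ and $Z$. (Balancing is automatic for a type with nonempty moduli space
\cite[\S2]{CanScat}.) Finally, by \eqref{Eqn: u} and \eqref{Eqn: degree}, we have
$u_\eta=m$ and $H\cdot\beta=d$ exactly when $x^a=t^dx^{[-m]}$.
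\end{proof}

\subsection{One theta function}

We recall how monomials move in the tropicalization of $Z$ \cite{GHS,CanScat}. Let
two maximal cones meet in a cone $\delta$ of codimension one. Let $Z_\delta$ be its
curve, and let $n$ be its primitive conormal vector that is positive on the first
cone. \emph{Transport} from the first cone to the second is
\[
  q^\beta\chi^m\longmapsto q^{\beta+n(m)[Z_\delta]}\chi^m .
\]
A broken line with asymptotic direction $v$ comes from infinity carrying $\chi^v$,
and moves with velocity $-m$ while it carries a multiple of $q^\beta\chi^m$. When
it crosses $\delta$, its monomial is transported, multiplied by the $n(m)$-th power
of the wall function at the crossing point, and replaced by one term of the
result. Let $\vartheta_v(b)$ be the sum of the final monomials of the broken lines
with asymptotic direction $v$ and general endpoint $b$.

\begin{theorem}[{\cite[Thm.\,B]{CanScat} with \cite[\S3]{GHS}}]
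\label{Thm: consistency}
Consider a smooth projective variety with an anticanonical simple normal crossings
divisor that has a zero-dimensional stratum. Assume that all intersections of its
components are connected, and that every stratum of dimension at least two has
connected boundary. Then the canonical wall structure is finite modulo each power
of $\fm$, and it is consistent. In particular, for every integral point $v$:
\begin{enumerate}
\item $\vartheta_v(b)$ is independent of $b$ in a maximal cone whose interior meets
no wall.
\item If two such cones meet in a cone of codimension one that contains no wall,
then their series $\vartheta_v$ correspond term by term under transport.
\end{enumerate}
\end{theorem}

The hypotheses hold for $(Z,D_Z)$ by Lemma~\ref{Lem: model}(1).

\begin{proposition}
\label{Prop: theta}
For every maximal cone $\rho\in\Sigma$ and every general $p\in\rho$,
\[
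  x_{j(\rho)}\,f_{\rho,p}=f .
\]
\end{proposition}

\begin{proof}
Let $\vartheta=\vartheta_{\check P_+}$. The coefficient of $\check P_+$ minus that
of $\check P_-$ is a height function on the tropicalization. It is linear for the
affine structure because $P_+\sim P_-$. By Lemma~\ref{Lem: support}, all walls lie
at height zero, and their exponents are tangent to this level. A broken line for
$\vartheta$ therefore descends at unit speed. It runs parallel to $\check P_+$
inside one maximal cone until it reaches $|\Sigma|$, and it meets no wall
afterwards. The region below $|\Sigma|$ is an affine half-space, namely the fan of
$T\times\mathbb A^1$.

Modulo a fixed power of $\fm$, only finitely many velocities occur. So if $b$ is
just below $p$, every broken line ending at $b$ crosses $|\Sigma|$ near $p$, and
each term of $f_{\rho,p}$ gives exactly one such line. By
Theorem~\ref{Thm: consistency}(1), we conclude that to all orders
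\begin{equation}
\label{Eqn: theta}
  \vartheta=q^{[Z_\rho]}\chi^{\check P_+}f_{\rho,p}
  \qquad\text{on }\langle\rho,P_-\rangle .
\end{equation}

Two adjacent cones $\langle\rho,P_-\rangle$ and $\langle\rho',P_-\rangle$ meet in a
cone $\delta$ that contains no wall. The curve $Z_\delta$ lies in $P_-$, so it misses
every $V_j$. Hence transport across $\delta$ commutes with the substitution
\eqref{Eqn: substitution}. By Lemma~\ref{Lem: model}(3), this substitution turns
\eqref{Eqn: theta} into $x_{j(\rho)}f_{\rho,p}$. By
Theorem~\ref{Thm: consistency}(2), this series is therefore independent of $\rho$
and $p$.

In particular, the three central cones carry the same series. Since $H$ is nef,
\eqref{Eqn: degree} for these three cones shows that its exponents are
nonnegative. Its logarithm contains no pure power of $t$, because $u_\eta\neq0$.
All other coefficients of the logarithm are given by
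Lemma~\ref{Lem: comparison}, so the series is $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: B}}

Let $\{i,j,k\}=\{1,2,3\}$. Choose the model $Z$ in which $V_0\cap L_i$ is blown up
first, and consider the outer cone $\rho=\langle P_\infty,L_i,L_j\rangle$. Then
$j(\rho)=i$, so Proposition~\ref{Prop: theta} gives
\[
  f_{\rho,p}=f/x_i .
\]
Let $q^\beta\chi^m=x^a$ be a monomial of $f_{\rho,p}$. Then $\beta$ is a sum of
classes of walls, so $L\cdot\beta\geq0$ by Lemmas~\ref{Lem: support}
and~\ref{Lem: model}(4). Also $\beta\cdot D_l=0$ for all $l$, by
\eqref{Eqn: degree contact}. Now \eqref{Eqn: relations} and \eqref{Eqn: degree} give
\[
  0\le L\cdot\beta=3H\cdot\beta-|a|=3a_k-|a| .
\]
Hence every monomial $x^a$ of $f$ satisfies $|a|\le3a_k+1$. As $k$ is arbitrary,
$|a|\le3\min(a_1,a_2,a_3)+1$. This means that
\[
  f=g_0(t)+g_1(t)x_1+g_2(t)x_2+g_3(t)x_3
\]
for power series $g_0,\ldots,g_3$, with $g_0(0)=1$.

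Return to the outer cone, where now
\[
  f_{\rho,p}=g_i+(g_0+g_jx_j+g_kx_k)/x_i .
\]
The terms of $g_i$ have tangent exponent $0$. The other terms have tangent
exponents $-\be_i$, $\be_j-\be_i$ and $\be_k-\be_i$, which lie in an open half-plane.
So the part of $\log f_{\rho,p}$ with tangent exponent $0$ is $\log g_i$. But each
term of $\log f_{\rho,p}$ has a tangent exponent $-u_\eta\neq0$. Therefore $g_i=1$
for $i=1,2,3$.

It remains to put $g=g_0-1$. By \eqref{Eqn: f}, $\log f$ contains no pure power of
$t$, and this condition determines the coefficients of $g$ recursively. \qed

\section{Polynomiality and the constant term}
\label{Sec: polynomiality}

\subsection{The coefficients of $\log f$}
\label{SS: coefficients}

Define
\[
  \mu=\sum_{n\ge1}(-1)^{n-1}\frac{(3n-1)!}{n!^3}\,h^n,\qquad
  \nu=\sum_{n\ge1}(-1)^{n-1}\frac{(3n-1)!}{n!^3}
      \Big(\sum_{l=n+1}^{3n-1}\frac1l\Big)h^n ,
\]
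and substitute $h=t/g_0(t)^3$, where $g_0=1+g$. By Theorem~\ref{Thm: B},
\[
  \log f=\log g_0-\sum_{a\in\NN^3\setminus\{0\}}(-1)^{|a|}\,
  \frac{(|a|-1)!}{a_1!\,a_2!\,a_3!}\,\frac{x^a}{g_0^{|a|}} .
\]
The pure powers of $t$ on the right sum to $\log g_0+\mu$, which must vanish. Thus
\begin{equation}
\label{Eqn: mirror map}
  g_0=e^{-\mu},\qquad t=h\,e^{-3\mu}.
\end{equation}
The terms with $x^a=t^nx_i^k$ give, for $k>0$ and each $i$,
\begin{equation}
\label{Eqn: extraction}
  \sum_{d\ge0}(-1)^kW_{d,-k\be_i}\,t^d=-\frac{e^{k\mu}\,\Phi(k)}{k^2},\qquad
  \Phi(s)=1+s\sum_{n\ge1}\frac{(-h)^n}{n!^2}\prod_{l=n+1}^{3n-1}(s+l).
\end{equation}
The coefficient of $h^n$ is a polynomial in $s$ of degree $2n$ for $\Phi(s)$, and of
degree at most $n$ for $e^{s\mu}$. Since $h=t+O(t^2)$, the coefficient of $t^d$ in
their product has degree exactly $2d$. Moreover $\Phi(s)=1-s\mu-s^2\nu+O(s^3)$, so
\begin{equation}
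\label{Eqn: expansion}
  e^{s\mu}\Phi(s)=1-s^2\big(\tfrac12\mu^2+\nu\big)+O(s^3).
\end{equation}
It follows that for $d>0$,
\[
  Q_d(s):=-3s^{-2}\,[t^d]\,e^{s\mu}\Phi(s)
\]
is a polynomial of degree $2d-2$, and that
\begin{equation}
\label{Eqn: Q}
  Q_d(k)=(-1)^kW_{d,k}\quad(k>0),\qquad Q_d(0)=3\,[t^d]\big(\tfrac12\mu^2+\nu\big).
\end{equation}
For example, $Q_1=3$ and $Q_2=-\frac34(s^2+4s+15)$.

\subsection{The closed invariants}

Let $\mathbb V_d$ be the bundle with fiber $H^1(C,\varphi^*K_{\PP^2})$ at a genus zero
stable map $\varphi\colon C\to\PP^2$ of degree $d>0$. Then $N_d$ is the integral of its
Euler class over $\overline M_{0,0}(\PP^2,d)$.

\begin{proposition}
\label{Prop: closed}
If $t$ and $h$ are related by \eqref{Eqn: mirror map}, then
$\sum_{d>0}dN_d\,t^d=3\big(\frac12\mu^2+\nu\big)$.
\end{proposition}

\begin{proof}
Let the two-dimensional torus act on $\PP^2$ and $K_{\PP^2}$, with fixed points
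$p_i\in\PP^2$. Write $H|_{p_i}=\alpha_i$, with $\sum\alpha_i=0$. The tangent weights at
$p_i$ are $\alpha_i-\alpha_j$ for $j\ne i$, and the weight of $K_{\PP^2}$ is
$\kappa_i=-3\alpha_i$. Let $E_i$ be the product of these three weights. With $\ev$ and
$\psi$ the evaluation map and cotangent class on $\overline M_{0,1}(\PP^2,d)$, put
\[
  J_i=1+\frac{\kappa_i}{\hbar}\sum_{d>0}t^d\,
      \ev_*\Big(\frac{e(\mathbb V_d)}{\hbar-\psi}\Big)\Big|_{p_i},\qquad
  I_i=\sum_{n\ge0}h^n\,
      \frac{\prod_{a=0}^{3n-1}(\kappa_i-a\hbar)}
           {\prod_{l=1}^3\prod_{a=1}^n(\alpha_i-\alpha_l+a\hbar)} .
\]
We show that $J_i=e^{-\kappa_i\mu/\hbar}I_i$.

A \emph{flag} $F=(j,n)$ at $p_i$ stands for the torus-fixed $n$-fold cover of the
line from $p_i$ to $p_j$. Its tangent weight over $p_i$ is
$\omega_F=(\alpha_i-\alpha_j)/n$. With $k$ the third index, put
\[
  C_F=\frac{\prod_{a=0}^{3n-1}(\kappa_i+a\omega_F)}
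  {(-1)^n\,n!^2\,\omega_F^{2n-1}\prod_{a=1}^n(\alpha_i-\alpha_k-a\omega_F)} .
\]

\emph{Step 1: Uniqueness.} Consider triples of series
$G_i\in1+t\,\QQ(\alpha_1,\alpha_2,\hbar)[[t]]$ with the following properties, each
understood coefficientwise in $t$.
\begin{enumerate}
\item[(a)] $G_i=1+O(\hbar^{-2})$ at $\hbar=\infty$.
\item[(b)] The nonzero poles of $G_i$ are simple and lie at the points
$\hbar=-\omega_F$, for the flags $F=(j,n)$ at $p_i$. The residue there is
$t^nC_F\,G_j(-\omega_F)$.
\item[(c)] $\hbar\log G_i$ is regular at $\hbar=0$.
\end{enumerate}
In (b), the points $-\omega_F$ are distinct, and $-\omega_F$ is not among the poles
allowed for $G_j$. There is at most one such triple. Indeed, suppose two of them
agree modulo $t^d$, and take the difference of their coefficients of $t^d$. It has
no nonzero pole by (b), at most a simple pole at $0$ by (c), and is
$O(\hbar^{-2})$ by (a). So it vanishes.

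\emph{Step 2: The series $J_i$.} Property (a) is clear. For the others we use the
localization formula \cite{Kontsevich,GP}. It expresses $J_i-1$ as $E_i/\hbar$ times
a sum over fixed trees with the marking at $p_i$. Each tree is weighted by the
inverse of its number of automorphisms and by the following factors.

An edge given by a flag $F=(j,n)$ at $p_i$ contributes $t^n/n$, times the weights
$\kappa_i+a\omega_F$ $(0<a<3n)$ of $H^1(\varphi^*K_{\PP^2})$, divided by the nonzero
weights $\pm a\omega_F$ $(1\le a\le n)$ and $\alpha_i-\alpha_k-a\omega_F$
$(0\le a\le n)$ of $H^0(\varphi^*T_{\PP^2})$. This equals $t^nC_F/E_i$.

A vertex at $p_l$ with $m$ edges contributes $E_l^{m-1}$ times
\[
  \int_{\overline M_{0,N}}\prod_{c=1}^N\frac1{\omega_c-\psi_c}
  =\prod_{c=1}^N\frac1{\omega_c}\cdot\Big(\sum_{c=1}^N\frac1{\omega_c}\Big)^{N-3}.
\]
Here the $\omega_c$ are the weights of its flags, together with $\hbar$ if the vertex
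carries the marking. The right-hand side also gives the factor for $N=1,2$.

Let $R_F$ be $E_i/\omega_F$ times the total contribution of all branches that leave
$p_i$ along $F$. Summing over the branches at the marked vertex gives
\begin{equation}
\label{Eqn: trees}
  J_i=\frac1{\hbar^2}\sum_{m\ge0}\frac1{m!}\sum_{F_1,\ldots,F_m}R_{F_1}\cdots R_{F_m}
  \Big(\frac1\hbar+\frac1{\omega_{F_1}}+\dots+\frac1{\omega_{F_m}}\Big)^{m-2}.
\end{equation}
At the far end of the edge $F=(j,n)$ the same sum appears, with $-\omega_F$ in place
of $\hbar$. It contributes $-\omega_FJ_j(-\omega_F)$, so
\[
  R_F=-t^nC_F\,J_j(-\omega_F).
\]

Let $\gamma$ be the series with $\gamma=\sum_FR_Fe^{\gamma/\omega_F}$ and no constant
term. Lagrange inversion gives
\[
  e^{c\gamma}=c\sum_{m\ge0}\frac1{m!}\sum_{F_1,\ldots,F_m}R_{F_1}\cdots R_{F_m}
  \Big(c+\frac1{\omega_{F_1}}+\dots+\frac1{\omega_{F_m}}\Big)^{m-1}.
\]
In \eqref{Eqn: trees}, write one factor $1/\hbar$ as the bracket minus
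$\sum_l1/\omega_{F_l}$. The first part is the last formula with $c=1/\hbar$. By symmetry
in the $F_l$, the second part is given by the same formula with
$c=1/\hbar+1/\omega_F$. We obtain
\[
  J_i=e^{\gamma/\hbar}\Big(1-\sum_F\frac{R_F\,e^{\gamma/\omega_F}}{\hbar+\omega_F}\Big).
\]
This shows (c). It also shows (b), since the residue at $-\omega_F$ is $-R_F$.

\emph{Step 3: The series $e^{-\kappa_i\mu/\hbar}I_i$.} Since
$\sum_l(\alpha_i-\alpha_l)=-\kappa_i$, the expansion of $I_i$ at infinity begins with
$1+\kappa_i\mu/\hbar-\kappa_i^2\nu/\hbar^2$. As in \eqref{Eqn: expansion},
\begin{equation}
\label{Eqn: I expansion}
  e^{-\kappa_i\mu/\hbar}I_i
  =1-\frac{\kappa_i^2}{\hbar^2}\big(\tfrac12\mu^2+\nu\big)+O(\hbar^{-3}),
\end{equation}
which gives (a).

For (b), let $F=(j,n)$. The coefficient of $h^n$ in $I_i$ has residue $C_F$ at
$\hbar=-\omega_F$, and the earlier coefficients are regular there. At this point
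$\alpha_i+n\hbar=\alpha_j$ and $\kappa_i-3n\hbar=\kappa_j$. So the additional factors in
the coefficient of $h^{n+n'}$ form the coefficient of $h^{n'}$ in $I_j$, and $I_i$ has
residue $h^nC_FI_j(-\omega_F)$. At the same point,
$h^ne^{-\kappa_i\mu/\hbar}=t^ne^{-\kappa_j\mu/\hbar}$ by \eqref{Eqn: mirror map}. This
proves (b).

For (c), put $\partial=\hbar h\,d/dh$. Then
\[
  \prod_{l=1}^3(\alpha_i-\alpha_l+\partial)\,I_i
  =h\prod_{a=0}^2(\kappa_i-a\hbar-3\partial)\,I_i .
\]
Write $v=\partial\log I_i=\sum_{n>0}v_nh^n$. Dividing the equation by $I_i$ replaces
$\partial$ with $\partial+v$ and $I_i$ with $1$. The coefficient of $h^n$ then expresses
$v_n\prod_{l\ne i}(\alpha_i-\alpha_l+n\hbar)$ as a polynomial in
$\hbar,v_1,\ldots,v_{n-1}$. By induction, each $v_n$ is regular at $\hbar=0$, and hence
so is $\hbar\log I_i=\sum v_nh^n/n$.

\emph{Step 4: Conclusion.} By Step 1, $J_i$ equals \eqref{Eqn: I expansion}. The
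coefficients of $\hbar^{-2}$ give
\[
  \sum_{d>0}t^d\,\ev_*e(\mathbb V_d)\big|_{p_i}=3\alpha_i\big(\tfrac12\mu^2+\nu\big)
  \qquad(i=1,2,3).
\]
Thus $\sum_dt^d\ev_*e(\mathbb V_d)=3(\frac12\mu^2+\nu)H$. Multiply by $H$ and integrate
over $\PP^2$. By the divisor equation, the left-hand side becomes $\sum_ddN_dt^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm: A}}

By \eqref{Eqn: Q} and Proposition~\ref{Prop: closed}, the polynomial $Q_d$ has the
required values. Since its degree is $2d-2$,
\[
  0=\sum_{k=0}^{2d-1}(-1)^k\binom{2d-1}kQ_d(k)
   =dN_d+\sum_{k=1}^{2d-1}\binom{2d-1}kW_{d,k}.
\]
This is the formula for $N_d$. \qed

\section{Periods and tree expansions}
\label{Sec: periods}

We finish with Theorems~B and~C of \cite{vGS}. These are stated there under the
assumptions that $f$ is analytic and that $f=1+x+y+z+g(t)$, respectively. The
second assumption is our Theorem~\ref{Thm: B}. The first follows from it: $\mu$
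converges for $|h|<1/27$, so $g$ converges near $0$ by \eqref{Eqn: mirror map}. (The
degree $2d-1$ printed in \cite[Thm.\,B]{vGS} should read $2d-2$.) For completeness
we include the remaining steps, following \cite{vGS,ICM}.

The mirror family is given by $uv=tf$ and $xyz=t$, with volume form
$\Omega=\dlog u\wedge\dlog x\wedge\dlog y$. Let $\check X_t^{>0}(\lambda)$ be the set of
its positive real points with $u,v\le1$ and $x,y,z\le\lambda$.

\begin{corollary}
For $d>0$ and small $\lambda>0$,
\[
  [t^d\log t]\int_{\check X_t^{>0}(\lambda)}\Omega
  =\sum_{k>0}W_{d,k}\lambda^k-\sum_{i=1}^3\sum_{k=1}^dW_{d-k,k\be_i}\lambda^{-k}.
\]
The right-hand side is a rational function of $\lambda$ with no poles outside
$\{0,-1\}$, and its value at $\lambda=\infty$ is $-dN_d$.
\end{corollary}

\begin{proof}
Put $\xi_i=\log(\lambda/x_i)$ and $\Lambda=\log(\lambda^3/t)$. After integration over
$\log u$, the period is the integral of $-\log t-\log f$ over the triangle
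$\xi_i\ge0$, $\sum\xi_i=\Lambda$. The first summand contributes no positive power of
$t$, and $\log f$ may be integrated termwise.

The integral of $x^a$ is $\lambda^{|a|}$ times the second divided difference of
$w\mapsto e^{-\Lambda w}=t^w\lambda^{-3w}$ at $a_1,a_2,a_3$. It involves $\log t$ only if
two of the $a_i$ coincide. As pure powers of $t$ do not occur, this means that
$x^a=t^dx_i^k$ with $k\ne0$ and $k\ge-d$. The logarithmic term is then
$-\lambda^kt^d\log t/k$. By \eqref{Eqn: f}, the coefficient of this monomial in $\log f$
is $kW_{d,-k\be_i}$ for $k>0$ and $|k|W_{d-|k|,|k|\be_i}$ for $k<0$. This proves the
formula.

Since $Q_d$ is a polynomial, $\sum_{k\ge0}Q_d(k)(-\lambda)^k$ is a rational function
that has its only pole at $-1$ and vanishes at infinity. Subtracting
$Q_d(0)=dN_d$ gives the first sum in the formula, and the claim follows.
\end{proof}

Consider rooted trees $\Gamma$ with leaves labeled by $x,y,z$, in which each other
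vertex has at least two unordered children. Require that at every vertex the
product of the labels of the leaves below it is not a power of $t$. Let
$\mathcal T^{\,i}_{d,k}$ be the set of isomorphism classes of such trees with total
product $t^dx_i^k$, and let $\widehat V_\Gamma$ be the set of non-leaf vertices.

\begin{corollary}
For $d>0$,
\[
  N_d=-\frac1d\sum_{i=1}^3\sum_{k=1}^{2d-1}\frac1k\binom{2d-1}k
  \sum_{\Gamma\in\mathcal T^{\,i}_{d,k}}\frac{(-1)^{|\widehat V_\Gamma|}}{|\Aut\Gamma|}.
\]
\end{corollary}

\begin{proof}
Let $G=\log f$, and let $\pi$ delete the pure powers of $t$ from a series. Then
$\pi(G)=G$, and $\pi(e^G)=x+y+z$ by Theorem~\ref{Thm: B}. Hence
\[
  G=x+y+z-\pi\Big(\sum_{n\ge2}\frac{G^n}{n!}\Big).
\]
Iterating this equation writes $G$ as the sum over all such trees of the product of
the leaf labels, with coefficient $(-1)^{|\widehat V_\Gamma|}/|\Aut\Gamma|$. Now apply
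Theorem~\ref{Thm: A}.
\end{proof}

\end{document}
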